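\documentclass[aps,prd,amsmath,amssymb,onecolumn,11pt,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\begin{document}

\title{Stable coupled dark energy from a general conformal transformation:\\ global scaling attractor and weak growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dark matter coupled to quintessence through a conformal factor $C(\phi,X)$ that depends on the field and its kinetic term. Such a coupling was proposed to give a $\phi$-matter-dominated era ($\phi$MDE), then accelerated scaling, with weaker growth than in the $\Lambda$CDM model. We show that the proposed $\phi$MDE is unstable, with sound speed squared close to $-1$, and we construct a model that achieves the same goals without this defect. Its conformal factor is linear in $X$. There is no ghost and the scalar sound speed is exactly one on every homogeneous background. Every expanding flat solution, with baryons and radiation included, converges to an accelerated scaling point. An open set of solutions first passes through radiation domination and a $\phi$MDE, following an orbit that we find in closed form. On this orbit we prove that the matter growth rate and the gravitational potential fall below their $\Lambda$CDM values once the dark energy fraction exceeds an explicit threshold. For arbitrary stable $C(\phi,X)$, the growth exponent equals $1+3w_{\rm eff}$ on a $\phi$MDE and exceeds it on an accelerated scaling solution. Our model reaches this bound asymptotically.
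\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The cause of the present cosmic acceleration is unknown, and so is the reason why dark energy and cold dark matter (CDM) have comparable densities today. The second puzzle is eased if the universe approaches an accelerated scaling solution, on which the ratio of the two densities is constant. This requires an exchange of energy, for which a conformal coupling between CDM and a scalar field is the simplest source \cite{Wetterich,Amendola}.

A coupling can also turn the matter era into a $\phi$MDE. In this era the kinetic energy of the field is a small fixed fraction of the total, and the effective equation of state is slightly positive. A $\phi$MDE could ease the $H_0$ tension, while weak growth of perturbations could ease the $\sigma_8$ tension \cite{AT20}. One would therefore like a stable model with a $\phi$MDE, an accelerated scaling attractor and weak growth.

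These features have been hard to combine. For a wide class of scaling Lagrangians, a $\phi$MDE cannot be followed by accelerated scaling \cite{AQTW}. A field-dependent coupling strength allows a matter era before accelerated scaling \cite{ATV01}, but the large late-time coupling makes CDM perturbations grow too fast \cite{ATV02,Mifsud}. Momentum exchange can weaken the growth \cite{AT20,PT26}. However, the $\phi$MDE model of Ref.~\cite{AT20} ends in field domination rather than scaling.

Thipaksorn, Sapa and Karwan \cite{TSK} reported all three features for a conformal factor $C(\phi,X)$, using local stability analysis and numerical integration. They did not examine ghost or Laplacian instabilities. The relevant conditions were derived in Ref.~\cite{KT}, and were found in Ref.~\cite{Teixeira} to restrict power-law kinetic couplings severely. As we show below, they exclude the $\phi$MDE of Ref.~\cite{TSK}.

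In this work we obtain all three features in a model free of these instabilities. The attractor is shown to be global, and the suppression of growth is established by analytic inequalities. We also find the weakest growth that any stable $C(\phi,X)$ allows on scaling solutions.

The construction draws on earlier ideas. A factor linear in $X$ sets a speed limit for the field, and its background equations coincide with those of a disformal coupling \cite{ZKM,KS}. At the speed limit the dark sector reduces to the dusty fluid of Lim, Sawicki and Vikman \cite{LSV}. They found scaling attractors, the general solution for the potential and the exponent $1+3w_{\rm eff}$ for that fluid. They also observed suppressed growth in examples with an ordinary matter era. A luminal mode accompanying a pressureless one is familiar from two-field mimetic gravity \cite{Firouzjahi}. Here the speed limit is approached dynamically by ordinary CDM particles, and the suppression is proved in the presence of a $\phi$MDE, which works against it.

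Section~\ref{sec2} gives the stability conditions and the model. Section~\ref{sec3} treats the background, Sec.~\ref{sec4} treats the growth of perturbations, and Sec.~\ref{sec5} concludes.

\section{Coupled dark energy model from general conformal transformation}
\label{sec2}

Let CDM couple to $\bar g_{\mu\nu}=C(\phi,X)g_{\mu\nu}$, where $X=-\partial_\mu\phi\,\partial^\mu\phi/2$. A CDM particle then has mass $m=\sqrt C$, up to a constant that we absorb into the number density $n$. With $8\pi G=1$, the action is
\be
S=\int d^4x\sqrt{-g}\left[\tfrac12R+X-V(\phi)-n\,m(\phi,X)+{\cal L}_{\cal M}\right].
\ee
Here ${\cal L}_{\cal M}$ describes uncoupled baryons and radiation. The CDM four-velocity $v^\mu$ obeys $\nabla_\mu(nv^\mu)=0$. Writing $Z=1-nm_{,X}$, the equations of motion are
\begin{align}
G_{\mu\nu}&=Z\phi_{,\mu}\phi_{,\nu}+(X-V)g_{\mu\nu}+nm\,v_\mu v_\nu+T^{\cal M}_{\mu\nu}\,,\label{einstein}\\
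\nabla_\mu(Z\nabla^\mu\phi)&=V_{,\phi}+nm_{,\phi}\,,\label{kg}\\
v^\nu\nabla_\nu(mv_\mu)&=-\nabla_\mu m\,.\label{euler}
\end{align}
On a homogeneous background the field has energy density $X+V$, and CDM is pressureless with density $\rho_c$. We define
\be
p=\frac{XC_{,X}}{C}\,,\qquad \zeta=\frac1{1-p}\,,\qquad \rho_c=\frac{nm}{\zeta}\,,\qquad r=\frac{\dot\phi^2}{\rho_c}\,,
\ee
and assume $C>0$ and $p<1$, so that $\rho_c>0$.\footnote{The combination that enters is $C-XC_{,X}$, in agreement with Ref.~\cite{Chibana}. Reference~\cite{TSK} has $C+XC_{,X}$, so we derive all equations afresh. The instability found below uses only the values of $p$ and $r$.}

At short wavelengths, gravity and expansion can be neglected. If $\boldsymbol\xi$ is the displacement of the CDM particles, the principal part of the quadratic Lagrangian is
\be
{\cal L}_2=\tfrac12K\,\delta\dot\phi^2-\tfrac12Z(\nabla\delta\phi)^2+\tfrac12nm\,\dot{\boldsymbol\xi}^2+nm_{,X}\dot\phi\,\delta\dot\phi\,\nabla\!\cdot\!\boldsymbol\xi\,,
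\qquad K=Z-2Xnm_{,XX}\,.
\ee
The dispersion relation is $\omega^2[K\omega^2-(Z+2Xnm_{,X}^2/m)k^2]=0$. One mode is therefore pressureless, and the other has
\be
c_s^2=\frac{1-p/r}{K}=1+\frac{Xnm}{K}\,\frac{C_{,XX}}{C}\,.
\label{cs}
\ee
We call a background \emph{stable} if it has no ghost and no Laplacian instability, that is, if
\be
K>0\,,\qquad p<r\,.
\label{stable}
\ee
These are the conditions of Ref.~\cite{KT}, specialized to our action.

At the fixed points used in Ref.~\cite{TSK}, $C\propto X^{\lambda_3}$. Then $p=\lambda_3$ and $K=1+\lambda_3/r$, so that
\be
c_s^2=\frac{r-\lambda_3}{r+\lambda_3}\,.
\ee
Stability requires $|\lambda_3|<r$, as in Ref.~\cite{Teixeira}. The $\phi$MDE of Ref.~\cite{TSK} has $r\lesssim2\times10^{-3}$, while its growth results use $\lambda_3=1/2$ and $-3/2$. Both choices give $c_s^2\simeq-1$, and the second also has a ghost.

Equation~(\ref{cs}) suggests a remedy. The scalar mode is luminal in all states exactly when $C$ is linear in $X$. In that case $K=1-p/r$, which is positive at every density exactly when $C_{,X}\le0$. We therefore take
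\be
V=V_0\e^{-\lambda\phi}\,,\qquad C=1+\frac{\e^{\nu\phi}}{\Lambda}\left(\epsilon V-X\right),
\label{model}
\ee
where all five constants are positive. Equivalently,
\be
C=A\left(1-\frac XU\right),\qquad U=\Lambda\e^{-\nu\phi}+\epsilon V\,,\qquad A=\frac{\e^{\nu\phi}U}{\Lambda}>1\,.
\ee
For this model,
\be
\zeta=1-\frac XU\,,\qquad \rho_c=n\sqrt{\frac A\zeta}\,,\qquad Z=1+\frac{\rho_c}{2U}\,,\qquad K=1+\frac{\rho_c}{2U\zeta}\,,\qquad c_s^2=1\,.
\label{modelq}
\ee
Hence every homogeneous state with $C>0$ is stable. Since $Z$, $K$ and $nm$ are positive, the energy derived from ${\cal L}_2$ is positive as well.

\section{Evolution of the background Universe}
\label{sec3}

We consider an expanding flat Friedmann universe with $\rho_c>0$, $\rho_b\ge0$ and $\rho_r\ge0$.

\subsection{Autonomous equations}

Let us write $\dot\phi=\sqrt{2U}\tanh\eta$, so that $\zeta=1/\cosh^2\eta$, and define
\be
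x=\frac{\dot\phi}{\sqrt6H}\,,\quad y=\frac V{3H^2}\,,\quad u=\sqrt{\frac{U}{3H^2}}\,,\quad z=\frac{\epsilon V}{U}\,,\quad \mu=-\frac{U_{,\phi}}U=\nu-(\nu-\lambda)z\,.
\ee
Then $x=u\tanh\eta$ and $y=zu^2/\epsilon$. With $\Omega_i=\rho_i/3H^2$, $\Omega_\phi=x^2+y$ and $w\equiv w_{\rm eff}$, the Friedmann equations give
\be
\Omega_c=1-\Omega_\phi-\Omega_b-\Omega_r\,,\qquad w=x^2-y+\tfrac13\Omega_r\,,\qquad b\equiv-\frac{\dot H}{H^2}=\tfrac32(1+w)\,.
\ee
Equation~(\ref{kg}) becomes
\be
\dot J+3HJ=\lambda V+\tfrac12(\mu-\nu\zeta)\rho_c\,,\qquad
J\equiv Z\dot\phi=\dot\phi+\frac{n\,\e^{\nu\phi/2}}{\sqrt{2\Lambda}}\sinh\eta\,.
\label{J}
\ee
We insert $\ddot\phi=\sqrt{2U}\zeta\dot\eta-\mu X$ and $\dot n=-3Hn$. Denoting $d/d\ln a$ by a prime, we obtain
\begin{align}
\eta'&=\frac{\sqrt6\,u\,G}{\Omega_c+2u^2\zeta}\,,\qquad G\equiv\lambda y+\mu x^2-\sqrt6x-\tfrac12(\nu-\mu)\Omega_c\,,\label{etap}\\
u'&=u\left(b-\sqrt{3/2}\,\mu x\right),\qquad z'=\sqrt6(\nu-\lambda)\,x\,z(1-z)\,,\label{up}\\
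\Omega_b'&=3w\,\Omega_b\,,\qquad \Omega_r'=(3w-1)\Omega_r\,.\label{omp}
\end{align}
For $\eta>0$ we may use $\zeta$ in place of $\eta$, with $x=u\sqrt{1-\zeta}$ and
\be
\zeta'=-\frac{2\sqrt6\,x\,G}{\Omega_c+2u^2\zeta}\,\zeta\,.
\ee
Wherever $\Omega_c>0$, the system extends smoothly to the invariant boundary $\zeta=0$. On this boundary the field moves at its speed limit, $X=U$. Physical solutions have $\zeta>0$.

\subsection{Fixed points}

Two fixed points with $\zeta=\Omega_b=\Omega_r=0$ are of interest. The $\phi$MDE point has $z=y=0$, $x=x_1$ and $w=\Omega_\phi=w_1\equiv x_1^2$. The scaling point has $z=1$, $(x,y)=(x_2,y_2)$, $w=w_2\equiv x_2^2-y_2$ and $\Omega_\phi=\Omega_s\equiv x_2^2+y_2$. By Eq.~(\ref{up}), these points exist when
\be
\nu=\frac{3(1+w_1)}{\sqrt6\,x_1}\,,\qquad \lambda=\frac{3(1+w_2)}{\sqrt6\,x_2}\,,\qquad \epsilon=\frac{x_2^2}{y_2}\,.
\label{params}
\ee
We use the positive numbers $x_1,x_2,y_2$ as the parameters of the model, and assume throughout that
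\be
w_1\le10^{-2}\,,\qquad \Omega_s<1\,,\qquad w_2<-\tfrac13\,,\qquad 0<\sqrt6(\nu-\lambda)x_2<-6w_2\,.
\label{range}
\ee
The last condition is equivalent to $1+w_2<(1+w_1)x_2/x_1<1-w_2$. In particular, it holds for $x_1=x_2$. Note also that $\epsilon<1$.

\subsection{Stability}

\subsubsection{Local stability}

The Jacobian is triangular at both points. The eigenvalue along $\zeta$ follows from $\zeta=An^2/\rho_c^2$, which gives $\zeta'/\zeta=\sqrt6(\nu-\lambda)xz+6w-2\Omega_c'/\Omega_c$. The results are
\be
\begin{array}{c|ccccc}
 & u & z & \zeta & \Omega_b & \Omega_r\\ \hline
\phi{\rm MDE} & -\frac32(1-w_1) & \sqrt6(\nu-\lambda)x_1 & 6w_1 & 3w_1 & 3w_1-1\\
{\rm scaling} & -\frac32(1-w_2) & -\sqrt6(\nu-\lambda)x_2 & \ \sqrt6(\nu-\lambda)x_2+6w_2\ & 3w_2 & 3w_2-1
\end{array}
\ee
Thus the $\phi$MDE is a saddle and the scaling point is a sink.

\subsubsection{Global stability of the scaling point}

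We now show that \emph{every physical solution exists for all future time and converges to the scaling point}.

Since $-3H^2\le\dot H<0$, the Hubble rate stays positive and bounded, and $|\dot\phi|\le\sqrt6H$. Also $\cosh\eta=\rho_c/(n\sqrt A)\le3H^2/n$ is bounded on finite time intervals. The solution therefore continues forever with $C>0$. The bound $\dot H\ge-3H^2$ gives $a\to\infty$. Convergence follows in four steps.

(i) \emph{The field runs to infinity.} Suppose that $H\to H_\infty>0$. The function $3H^2-V$ lies between $0$ and $-2\dot H$, so it is integrable in $t$. Its derivative is bounded, so it tends to zero. Hence $\phi$ has a finite limit, while $\dot\phi$ and $\rho_c$ tend to zero. By Eq.~(\ref{modelq}), $J\to0$. But the source in Eq.~(\ref{J}) tends to $3\lambda H_\infty^2$, which forces $J\to\lambda H_\infty$. This contradiction shows that $H\to0$. Since $V\le3H^2$, we get $\phi\to\infty$ and $z\to1$.

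(ii) \emph{The potential cannot stay subdominant.} We have
\be
y'/y=3(1+x^2-y)+\Omega_r-\sqrt6\lambda x\,.
\label{yp}
\ee
The function $3x^2-\sqrt6\lambda x$ decreases for $x<\lambda/\sqrt6$. Moreover $x_2<\lambda/\sqrt6$, because $1+w_2-2x_2^2=1-\Omega_s>0$. For $y\le y_2$ we may therefore use $x\le\sqrt{\epsilon y/z}$ to obtain
\be
y'/y\ge{\cal F}(y)+o(1)\,,\qquad {\cal F}(y)=3-3(1-\epsilon)y-\lambda\sqrt{6\epsilon y}\,,
\ee
uniformly in $y$. The function ${\cal F}$ is strictly decreasing and vanishes at $y_2$. Hence $\liminf y\ge y_2$.

(iii) \emph{The field approaches its speed limit.} Put $Q=(\nu-\lambda)/2$. From $\mu\ge\lambda$ and $\Omega_c\le1-x^2-y$,
\be
G\ge\hat G(x,y)\equiv(\lambda+Q)(x^2+y)-\sqrt6x-Q\,.
\ee
Equations (\ref{params}) and (\ref{range}) give
\be
\sqrt6\,x_2\,\hat G(x_2,y_2)=(1-\Omega_s)\left(-3w_2-\sqrt6Qx_2\right)>0\,.
\ee
All limit points of $(x,y)$ satisfy $y\ge y_2$ and $x^2\le\epsilon y$. On this set $\hat G\ge\hat G(x_2,y_2)$, for the following reasons.
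\begin{itemize}
\item For $x\le x_2$, the function $\hat G$ increases with $y$ and decreases with $x$. The latter holds because Eq.~(\ref{range}) implies $2(\lambda+Q)x_2<\sqrt6$.
\item For $x\ge x_2$, we have $\hat G\ge\hat G(x,x^2/\epsilon)$. This convex quadratic is negative at $0$ and positive at $x_2$, so it increases beyond $x_2$.
\end{itemize}
At late times $u^2=\epsilon y/z$ is bounded above and away from zero. Equation~(\ref{etap}) then bounds $\eta'$ below by a positive constant. Hence $\zeta\to0$ and $x-\sqrt{\epsilon y}\to0$.

(iv) \emph{Convergence.} We now have $x^2-y\le w_2+o(1)$, so that $\Omega_r'/\Omega_r\le3w_2+o(1)$. Thus $\Omega_r\to0$, and then $\Omega_b\to0$ by Eq.~(\ref{omp}). Equation~(\ref{yp}) becomes $y'/y={\cal F}(y)+o(1)$, which gives $y\to y_2$ and $x\to x_2$. This completes the proof.

\subsection{Evolution from the $\phi$MDE point to scaling point}
\label{sec3d}

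For $x_1=x_2$ the two points are joined by an explicit orbit. In this case $y_2=w_1-w_2=\Omega_s-w_1$ and $\sqrt6\mu x_1=3(1+w_1-y_2z)$. Equations (\ref{up}) are then solved by
\be
\zeta=\Omega_r=0\,,\qquad x=u=x_1\,,\qquad y=y_2z\,,\qquad z=\frac{a^{3y_2}}{1+a^{3y_2}}\,,
\label{orbit}
\ee
where $a=1$ is chosen at $z=1/2$. With $\rho_m=\rho_c+\rho_b$, this gives
\be
H^2\propto a^{-3(1+w_1)}+a^{-3(1+w_2)}\,,\qquad
a^3\rho_m\propto(1-w_1)a^{-3w_1}+(1-\Omega_s)a^{-3w_2}\,.
\label{exact}
\ee
Baryons do not enter Eq.~(\ref{up}) at $\zeta=0$. The orbit is therefore exact for any constant $a^3\rho_b$ below the positive minimum of $a^3\rho_m$. Near either end of it, the particle mass $m=nA/\rho_c$ varies as $a^{3w_1}$. So the conformal factor does not tend to zero at late times, even though $\zeta$ does.

To attach the radiation era, consider the invariant set $z=\zeta=0$. On it,
\be
\Omega_r'=(2u^2-\Omega_m)\Omega_r\,,\qquad \Omega_m'=(3u^2+\Omega_r)\Omega_m-u^2(6-\sqrt6\nu u)\,.
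\ee
The region $0<u\le3x_1/2$, $\Omega_m\ge1/2$ is forward invariant. Indeed, at $u=3x_1/2$ we have $b<9/4<\sqrt{3/2}\,\nu u$, and at $\Omega_m=1/2$ we have $\Omega_m'\ge1/4-5u^2>0$. Inside the region $\Omega_r\to0$, and then Eq.~(\ref{up}) gives $u\to x_1$. The orbit $u=0$ is the usual transition from radiation to matter. Orbits with small $u>0$ follow it into the region, from any initial $\Omega_r<1$.

In the variables $(u,\Omega_r,z)$ the $\phi$MDE is a hyperbolic saddle whose unstable manifold is the orbit (\ref{orbit}). A sufficiently small initial $z>0$ therefore gives an arbitrarily long $\phi$MDE, followed by a passage arbitrarily close to that orbit. By continuous dependence on a finite interval, this persists for small $\zeta>0$ and $\Omega_b>0$, and for parameters near $x_1=x_2$.

We conclude that an open set of physical solutions evolves through radiation domination and the $\phi$MDE to accelerated scaling, and is stable at all times.

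\section{Growth of density perturbations}
\label{sec4}

We first keep $C$ and $V$ arbitrary, neglect radiation, and use the metric
\be
ds^2=-(1+2\Psi)dt^2+a^2(1-2\Psi)d{\bf x}^2\,.
\ee
Let $\delta_c=\delta n/n$ and $v_i=-\partial_i\theta$, and let $\delta_b,\theta_b$ be the corresponding baryon variables. We also define
\be
\chi=\delta\phi/\dot\phi\,,\qquad s=\chi-\theta\,,\qquad \alpha=\dot\chi-\Psi\,.
\ee
Any function $g(\phi,X)$ has perturbation $\dot g\chi+2Xg_{,X}\alpha$. Equation~(\ref{euler}) reads $(m\theta)^\cdot=m\Psi+\delta m$, which is equivalent to
\be
\alpha=\zeta\,(ms)^\cdot/m\,.
\label{alpha}
\ee
Particle conservation, the baryon Euler equation and the Einstein constraints give
\begin{align}
&\dot\delta_c=3\dot\Psi-\frac{k^2}{a^2}\theta\,,\qquad \dot\delta_b=3\dot\Psi-\frac{k^2}{a^2}\theta_b\,,\qquad \dot\theta_b=\Psi\,,\label{cont}\\
&2(\dot\Psi+H\Psi)=\Pi\equiv\rho_c\left[\theta+r\chi+(1-\zeta)s\right]+\rho_b\theta_b\,,\label{mom}\\
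&-2\frac{k^2}{a^2}\Psi=\rho_c\delta_c+\rho_b\delta_b+K\dot\phi^2\alpha+3H(\Pi-\dot\phi^2\chi)\,.\label{ham}
\end{align}
The field equation follows from these by the Bianchi identity.

We take the usual small-scale limit $c_sk\gg aH$ for modes that vary on the Hubble time \cite{KT,Chibana}. The quantities $\Psi$, $H\chi$ and $H\theta$ are then of order $(aH/k)^2\delta_c$. We may drop $\dot\Psi$ in Eq.~(\ref{cont}) and the last two terms of Eq.~(\ref{ham}), and $\delta_c$ equals the CDM energy density contrast. In the model (\ref{model}) the dropped terms stay small as $\zeta\to0$, since $K\dot\phi^2\alpha=(1-\zeta+r\zeta)\rho_c(ms)^\cdot/m$.

Let us define
\be
q=\frac{(a^3\rho_c)'}{a^3\rho_c}\,,\qquad W=-\frac{k^2}{a^2H}(\chi-\zeta s)\,,\qquad {\cal S}=-\frac{k^2}{a^2H}s\,.
\ee
Multiplying Eq.~(\ref{ham}) by $a^3$, differentiating, and using Eqs.~(\ref{cont}) and (\ref{mom}), we find $qH\delta_c=-(k^2/a^2)[r\chi+(1-\zeta)s]$. Since $m/\zeta\propto a^3\rho_c$, Eq.~(\ref{alpha}) gives $(\chi-\zeta s)^\cdot=\Psi+qH\zeta s$. The growth equations are therefore
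\begin{align}
\delta_c'&=W-(1-\zeta){\cal S}\,,\qquad {\cal S}=\frac{q\delta_c-rW}{1-\zeta+r\zeta}\,,\label{g1}\\
W'+(2-b)W&=\tfrac32\Omega_m\delta_m+q\zeta{\cal S}\,,\qquad \delta_b''+(2-b)\delta_b'=\tfrac32\Omega_m\delta_m\,,\label{g2}
\end{align}
where $\rho_m\delta_m=\rho_c\delta_c+\rho_b\delta_b$. The denominator equals $\zeta(r-p)$, so it is positive on any stable background. The equations are smooth at $\zeta=0$. For $C=\e^{2Q\phi}$ they reproduce the known effective gravitational coupling $1+2Q^2$.

\subsection{Growth on scaling solutions}

Consider any stable solution with $\Omega_b=0$ and constant $x$, $y$ and $p$. Then $q=-3w$, $r\Omega_c=2x^2$ and $(1+r)\Omega_c=1+w$. The system for $(\delta_c,W)$ has constant coefficients. Its trace and determinant show that $\delta_c\propto a^\beta$, where
\be
\beta^2+\tfrac12(1-9w)\beta=\frac{3x^2+9w^2-\frac32p(1+3w)(1-w)}{r-p}\,.
\label{beta1}
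\ee
Subtracting $\frac32(1+3w)(1-w)$ from both sides gives
\be
(\beta-1-3w)\left[\beta+\tfrac32(1-w)\right]=\frac{3x^2+9w^2-\frac32r(1+3w)(1-w)}{r-p}\,.
\label{beta2}
\ee
Three consequences follow for every conformal factor.
\begin{enumerate}
\item On a $\phi$MDE, $w=x^2$ and $r=2w/(1-w)$, so the right side of Eq.~(\ref{beta2}) vanishes. The growing mode has $\beta=1+3w>1$. No kinetic dependence of $C$ can suppress growth during this era.
\item On an accelerated scaling solution, $1+3w<0$ and the right side is positive. The dominant mode has $\beta>1+3w$. This bound is approached as $p\to-\infty$.
\item By Eq.~(\ref{beta1}), both modes on an accelerated scaling solution decay if and only if
\be
p<-\frac{2(x^2+3w^2)}{|1+3w|(1-w)}\,.
\ee
In particular, decay requires $C_{,X}<0$.
\end{enumerate}

In the model (\ref{model}), every solution has $p\to-\infty$. In the variables $(\delta_c,W,\Omega_b\delta_b,\delta_b')$, the coefficients of Eqs.~(\ref{g1}) and (\ref{g2}) converge exponentially in $\ln a$. The limiting matrix has the distinct eigenvalues
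\be
1+3w_2\,,\qquad -\tfrac12(1-3w_2)\,,\qquad 3w_2\,,\qquad -\tfrac32(1-w_2)\,,
\ee
of which the first is the largest. By Levinson's theorem \cite{CL}, such a system has a basis of solutions asymptotic to those of the limiting system. Hence the dominant small-scale mode decays as $\delta_c\propto a^{1+3w_2}$ on \emph{every} background solution. The model thus attains the lower bound for the whole class.

\subsection{Comparison with the $\Lambda$CDM model}

We now follow the growing mode along the orbit (\ref{orbit}), with baryons included. We abbreviate $\Omega=\Omega_m=1-\Omega_\phi$ and $\Delta=1-\Omega_s$. On this orbit,
\be
\Omega_\phi=w_1+y\,,\qquad y'=3y(y_2-y)\,,\qquad b=\tfrac32\Omega+3w_1\,.
\ee
The $\Lambda$CDM model corresponds to $w_1=0$ and $y_2=1$. We label its quantities by $\Lambda$ and evaluate them at the same $\Omega$.

At $\zeta=0$ the difference $W-\delta_b'$ obeys a homogeneous decaying equation, so it vanishes for the growing mode. Equation~(\ref{g1}) then gives $(a^3\rho_m\delta_m)'=a^3(\rho_m+\dot\phi^2)W$. For $Y=2W/(3\Omega\delta_m)$ we obtain
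\be
Y'=(1+Y)(1-bY)\,,\qquad \frac{\Psi'}{\Psi}=bY-1\,,\qquad f\equiv\frac{\delta_m'}{\delta_m}=bY-q_m\,.
\label{ric}
\ee
The growing mode has $bY\to1$ as $a\to0$. The energy transfer rate $q_m=(a^3\rho_m)'/(a^3\rho_m)$ increases from $-3w_1$ to $-3w_2$ by Eq.~(\ref{exact}). Explicitly,
\be
\Omega q_m=3\left[\Delta\Omega_\phi-w_1(2-\Omega_s-\Omega_\phi)\right]\ge3\Delta\Omega_\phi-6w_1\,.
\label{qm}
\ee

\subsubsection{Gravitational potential}

The function $I=Y/(1+Y)$ obeys $I'=1-(1+b)I$, and $\Psi\propto1-I$, as for the fluid of Ref.~\cite{LSV}. Solving by a power series in $y$, we find
\be
\frac{\Psi}{\Psi_i}=1-\frac{2}{3(1+w_1)}\sum_{l\ge1}\ \prod_{j=1}^l\frac{(j-\frac12)\,y}{jy_2+\frac56+\frac12w_1}\,,
\label{series}
\ee
where $\Psi_i$ is the value during the $\phi$MDE. The series converges for $y\le y_2$.

Since $y_2=1-\Delta-w_1$, each denominator is at most $(j+\frac56)(1-\frac6{11}\Delta)$. If $\Delta\Omega_\phi>\frac{11}3w_1$, then
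\be
y=\Omega_\phi-w_1>(1+w_1)\left(1-\tfrac6{11}\Delta\right)\Omega_\phi\,.
\ee
Every factor in the product then exceeds $1+w_1$ times its $\Lambda$CDM value. Therefore
\be
\frac{\Psi}{\Psi_i}<\left(\frac{\Psi}{\Psi_i}\right)_{\!\Lambda}\qquad\text{whenever}\qquad \Delta\Omega_\phi>\tfrac{11}3w_1\,.
\label{psibound}
\ee
The density contrast follows from $\delta_m\propto a\Psi/(a^3\rho_m)$:
\be
\delta_m\propto a^{1+3w_1}\,\frac{(1-w_1)(\Omega_s-\Omega_\phi)}{(\Omega_s-w_1)(1-\Omega_\phi)}\,\frac{\Psi}{\Psi_i}\,.
\label{amp}
\ee
Both ratios on the right tend to one as $a\to0$.

\subsubsection{Growth rate}

In the $\Lambda$CDM model, $\Omega'=-3\Omega(1-\Omega)$ and
\be
f_\Lambda'={\cal R}(f_\Lambda,\Omega)\,,\qquad {\cal R}(f,\Omega)=\tfrac32\Omega-\left(2-\tfrac32\Omega\right)f-f^2\,.
\ee
We need two properties of $f_\Lambda(\Omega)$. First, $f_\Lambda\ge\Omega$, because the series gives $I_\Lambda\ge2/5$. Second, $df_\Lambda/d\Omega\ge0$. To see this, differentiate the equation to get $f_\Lambda''={\cal R}_{,f}f_\Lambda'+{\cal R}_{,\Omega}\Omega'$. Here ${\cal R}_{,f}<0$, the last term is negative, and $f_\Lambda'\to0$ in the past. Hence $f_\Lambda'<0$.

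In our model,
\be
\Omega'=-3\Omega(1-\Omega)+\tilde q\,\Omega\,,\qquad \tilde q=q_m+6w_1\,,
\ee
and $\tilde q$ is positive and increasing. Since $b$ decreases, Eq.~(\ref{ric}) implies $bY\le1$. Put $F=\frac32\Omega Y\le bY$. Then Eq.~(\ref{ric}) gives
\be
F'\le{\cal R}(F,\Omega)+\tilde qF\,,
\ee
while $[f_\Lambda(\Omega)]'\ge{\cal R}(f_\Lambda,\Omega)$ along our orbit. The difference $d=F-f_\Lambda$ therefore satisfies
\be
d'\le\tilde qF-\left(2-\tfrac32\Omega+f_\Lambda+F\right)d\,.
\ee
The bracket exceeds $\frac32+F$. At any time when $d=\frac25\tilde q$, we would have $d'<\frac35\tilde q(F-1)\le0$. In the far past $d<0$, because $F\to(1-w_1)/(1+w_1)$ and $\Omega\to1-w_1$. Since $\tilde q$ increases, it follows that $d<\frac25\tilde q$ at all times.

Finally, $bY-F=3w_1Y\le2w_1/\Omega$, so that
\be
f-f_\Lambda<-\tfrac35q_m+\tfrac{12}5w_1+\frac{2w_1}{\Omega}\,.
\ee
Inserting Eq.~(\ref{qm}) and using $\Omega\le1$, we arrive at
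\be
f<f_\Lambda(\Omega_m)-\frac{9(1-\Omega_s)\Omega_\phi-40w_1}{5\,\Omega_m}\,.
\label{main}
\ee

Thus both the growth rate and the potential are below their $\Lambda$CDM values whenever
\be
\Omega_\phi>\frac{40\,w_1}{9(1-\Omega_s)}\,.
\ee
Some threshold is unavoidable, since $f=1+3w_1$ on the $\phi$MDE. The inequalities are strict and the growth equations are smooth at $\zeta=0$. They therefore hold also for an open set of the physical solutions of Sec.~\ref{sec3d}, on any given finite part of the orbit.

As an example, take $w_1=10^{-3}$ and $\Omega_s=0.95$. Equation~(\ref{params}) gives $\nu\simeq38.8$, $\lambda\simeq2.01$ and $\epsilon\simeq1.05\times10^{-3}$. The threshold is $\Omega_\phi\simeq0.09$. At $\Omega_\phi=0.7$, Eq.~(\ref{main}) gives $f<f_\Lambda-0.18$. Over the preceding factor of $1100$ in $a$, Eqs.~(\ref{psibound}) and (\ref{amp}) bound the total growth by $1100^{0.003}\times0.878<0.90$ times its $\Lambda$CDM value. This bound includes the enhancement during the $\phi$MDE.

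\section{Conclusions}
\label{sec5}

The power-law kinetic coupling of Ref.~\cite{TSK} is unstable during its $\phi$MDE, but the cosmology sought there can be realized with the conformal factor (\ref{model}). This model has no ghost and a luminal scalar mode on every homogeneous background. Under the conditions (\ref{range}), its accelerated scaling point attracts all expanding flat solutions. An open set of them passes through radiation domination and a $\phi$MDE on the way.

Along the exact orbit, the weak growth is quantified by Eqs.~(\ref{psibound}) and (\ref{main}). Equation~(\ref{beta2}) shows that no stable $C(\phi,X)$ gives a smaller growth exponent, either on the $\phi$MDE or on the accelerated scaling solution, at the same $w_{\rm eff}$.

Several limits of these results should be noted. The $\phi$MDE requires the field to start near its speed limit, whereas the final attractor does not. Part of the suppression of $\delta_m$ is dilution by the energy flowing into CDM, so the lensing potential is reduced by less than $\delta_m$. Redshift-space distortions measure velocities and need separate treatment \cite{Chibana}. We have not studied nonlinear structure or quantum corrections at small $\zeta$. Whether the model reduces the $H_0$ and $\sigma_8$ tensions can be decided only by a comparison with data.

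\begin{thebibliography}{99}
\bibitem{Wetterich} C.~Wetterich, Astron. Astrophys. {\bf 301}, 321 (1995).
\bibitem{Amendola} L.~Amendola, Phys. Rev. D {\bf 62}, 043511 (2000).
\bibitem{AT20} L.~Amendola and S.~Tsujikawa, arXiv:2003.02686.
\bibitem{AQTW} L.~Amendola, M.~Quartin, S.~Tsujikawa and I.~Waga, arXiv:astro-ph/0605488.
\bibitem{ATV01} L.~Amendola and D.~Tocchini-Valentini, arXiv:astro-ph/0011243.
\bibitem{ATV02} L.~Amendola and D.~Tocchini-Valentini, Phys. Rev. D {\bf 66}, 043528 (2002).
\bibitem{Mifsud} J.~Mifsud and C.~van de Bruck, arXiv:1707.07667.
\bibitem{PT26} M.~C.~Pookkillath and S.~Tsujikawa, arXiv:2607.26447.
\bibitem{TSK} W.~Thipaksorn, S.~Sapa and K.~Karwan, arXiv:2201.03261.
\bibitem{KT} R.~Kase and S.~Tsujikawa, arXiv:1910.02699.
\bibitem{Teixeira} E.~M.~Teixeira, B.~J.~Barros, V.~M.~C.~Ferreira and N.~Frusciante, arXiv:2207.13682.
\bibitem{ZKM} M.~Zumalac\'arregui, T.~S.~Koivisto and D.~F.~Mota, arXiv:1210.8016.
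\bibitem{KS} K.~Karwan and S.~Sapa, arXiv:1611.05324.
\bibitem{LSV} E.~A.~Lim, I.~Sawicki and A.~Vikman, arXiv:1003.5751.
\bibitem{Firouzjahi} H.~Firouzjahi {\it et al.}, arXiv:1806.11472.
\bibitem{Chibana} F.~Chibana, R.~Kimura, M.~Yamaguchi, D.~Yamauchi and S.~Yokoyama, arXiv:1908.07173.
\bibitem{CL} E.~A.~Coddington and N.~Levinson, {\it Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~3, Sec.~8.
\end{thebibliography}

\end{document}
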